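# The optimal form of the random Sturman–Stark theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jäger and Keller proved that, over a random minimal forcing, an invariant random compact set with negative Lyapunov exponents is a continuous finite-valued graph. They assume that the fibre is $\mathbb R^d$ and that the logarithms of the derivative norms of each iterate form an equicontinuous family. We replace this assumption by a single log-integrable Lipschitz bound at a tempered scale, and we allow any complete separable metric fibre. Over every ergodic base, neither log-integrability nor temperedness can be weakened, even for $C^\infty$ diffeomorphisms of the line. We also give a necessary and sufficient topological criterion, treat non-minimal forcing, and prove Hölder regularity of the graphs. Finally, we solve Jäger and Keller's problem on random transitive points.

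## 1. Introduction

### Setting

Let $\theta$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $\Xi$ be a compact metric space and $Y$ a complete separable metric space. Give $X=\Xi\times Y$ the maximum metric. All metrics are written $d$. Consider
$$T(\omega,\xi,y)=(\theta\omega,\,g_\omega\xi,\,h_{\omega,\xi}y),\qquad G(\omega,\xi)=(\theta\omega,\,g_\omega\xi).$$
The maps $T_\omega:X\to X$ are continuous and depend measurably on $\omega$, and each $g_\omega$ is a homeomorphism. The components of $T^k$ are written $g^k_\omega$ and $h^k_{\omega,\xi}$.

Throughout, $K$ is a random compact set with $\emptyset\ne K(\omega)\subset X$ and $T_\omega K(\omega)=K(\theta\omega)$ almost surely (a.s.). Its *fibres* are $K(\omega,\xi)=\{y:(\xi,y)\in K(\omega)\}$. Continuity of $K(\omega,\cdot)$ refers to the Hausdorff metric $d_H$. Let $\mathcal M(K)$ be the set of $T$-invariant probability measures on $K$ with marginal $\mathbb P$.

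Following [JK], $G$ is *minimal* if every forward invariant random closed subset of $\Xi$ is a.s. equal to $\Xi$ or a.s. empty. It is *transitive* if every such set is a.s. equal to $\Xi$ or a.s. nowhere dense. A random set is *non-empty* if its section is non-empty with positive probability. A random variable $r>0$ is *tempered* if $\frac1n\log r(\theta^n\omega)\to0$ a.s. as $n\to+\infty$.

By the *$C^1$ case* we mean that $Y$ is a separable Banach space and $D_yh_{\omega,\xi}(y)$ exists and is norm-continuous in $(\xi,y)$. The usual top Lyapunov exponent is then
$$\lambda(\mu)=\inf_k\frac1k\int\log\|D_yh^k\|\,d\mu .$$

### Previous results

For deterministic minimal forcing, negative exponents for all invariant measures force $K$ to be a continuous finite-valued graph. This is due to Sturman and Stark [SS] for torus translations; see [AJ] for general minimal bases. Zhao and Zheng [ZZ] obtained random periodic curves assuming uniform contraction on a neighbourhood of non-random size. The strongest random result that I know is the following. References to [JK] are to the arXiv version.

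> **Theorem** (Jäger–Keller [JK, Theorems 1.4 and 3.1]). *In the $C^1$ case with $Y=\mathbb R^d$, suppose that $G$ is minimal, that $\lambda(\mu)<0$ for all $\mu\in\mathcal M(K)$, and that the family $((\xi,y)\mapsto\log\|D_yh^k_{\omega,\xi}(y)\|)_{\omega\in\Omega}$ is equicontinuous for every $k$. Then there are an integer $n$ and a random variable $c>0$ such that, a.s., every fibre consists of $n$ points at mutual distance at least $c(\omega)$, and $K(\omega,\cdot)$ is continuous.*

Their proof uses equicontinuity in the following form: for all $k$ and $\varepsilon>0$ there is a non-random $r>0$ with
$$\sup_{B_r(K(\omega))}\log\|D_yh_\omega^k\|\le\max_{K(\omega)}\log\|D_yh_\omega^k\|+\varepsilon .\tag{1}$$
Through [JK, Theorem 2.2], it also uses integrability of the maximum on the right. Uda's later work on random periodic curves [U] keeps the uniformity hypothesis and leaves open whether the curves are Lipschitz.

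### New results

We prove the following conclusions.

* **(C1)** For arbitrary $G$, the number $\sup_\xi\#K(\omega,\xi)$ is a.s. equal to a finite constant.
* **(C2)** Suppose that $G$ is transitive and that a.s. all fibres are non-empty. Then there are an integer $n\ge1$ and a random variable $c>0$ with the following properties a.s. Every fibre contains $n$ points at mutual distance at least $c(\omega)$. The set $R(\omega)=\{\xi:\#K(\omega,\xi)=n\}$ is a dense $G_\delta$, and it is exactly the set of continuity points of $K(\omega,\cdot)$.
* **(C3)** If $G$ is minimal, then a.s. all fibres are non-empty, and (C2) holds with $R(\omega)=\Xi$.

Thus (C3) is the conclusion of the Jäger–Keller theorem.

A *vertical pair* in $K(\omega)$ is a pair of points $(\xi,y),(\xi,y')\in K(\omega)$ with $y\neq y'$. For such a pair write $d_k=d(h^k_{\omega,\xi}y,h^k_{\omega,\xi}y')$, so that $d_0=d(y,y')$. Given measurable $r:\Omega\to(0,1]$ and $\ell:\Omega\to[0,\infty)$, consider the condition
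$$d_1\le e^{\ell(\omega)}d_0\quad\text{for all vertical pairs in }K(\omega)\text{ with }d_0<r(\omega),\ \text{a.s.}\tag{L}$$

For $x\in K(\omega)$ put
$$\Phi_k(\omega,x)=\inf_{O\ni x\text{ open}}\ \log\sup\{d_k/d_0:\text{vertical pairs in }K(\omega)\cap O\},$$
with $\sup\emptyset=0$ and $\log0=-\infty$. The *intrinsic exponent* of $\mu\in\mathcal M(K)$ is
$$\lambda_K(\mu)=\inf_k\frac1k\int\Phi_k\,d\mu .$$
This is a two-point variant of Kifer's metric exponent [Ki]; see [LMZ] for a recent use of the latter in random dynamics.

**Theorem A.** *Suppose that (L) holds with $r$ tempered and $\ell$ integrable. If $\lambda_K(\mu)<0$ for all $\mu\in\mathcal M(K)$, then (C1)–(C3) hold. Conversely, if $G$ is minimal and the conclusion of (C3) holds, then $\lambda_K(\mu)=-\infty$ for all $\mu\in\mathcal M(K)$.*

In the $C^1$ case, the mean value inequality gives $\Phi_k\le\log\|D_yh^k\|$. It also shows that (2) below implies (L). Hence:

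**Corollary.** *In the $C^1$ case, suppose that*
$$\|D_yh_{\omega,\xi}(y)\|\le e^{\ell(\omega)}\quad\text{whenever }\operatorname{dist}(y,K(\omega,\xi))<r(\omega),\tag{2}$$
*with $r$ tempered and $\ell$ integrable. If $\lambda(\mu)<0$ for all $\mu\in\mathcal M(K)$, then (C1)–(C3) hold.*

The single case $k=1$, $\varepsilon=1$ of (1), with the accompanying integrability, already gives (2) with constant $r$. The corollary asks for no common modulus of continuity of the derivatives and no condition on higher iterates. Theorem A itself needs no differentiability and no estimate outside $K$.

The conditions on $r$ and $\ell$ are exactly the right ones.

**Theorem B (optimality).** *Fix any $(\Omega,\mathcal F,\mathbb P,\theta)$, any $G$, and measurable $r:\Omega\to(0,1]$ and $\ell:\Omega\to[0,\infty)$. Suppose that $r$ is not tempered or that $\ell$ is not integrable. Then there are $q\in(0,1)$, random $C^\infty$ diffeomorphisms $h_\omega$ of $\mathbb R$, and an invariant random compact set $K(\omega)=\Xi\times Z(\omega)$ such that, a.s., (2) holds, $h_\omega'=q$ on $Z(\omega)$, and $Z(\omega)$ is infinite.*

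In these examples $\lambda(\mu)=\log q<0$ for every $\mu\in\mathcal M(K)$. So, for a given pair $(r,\ell)$, negative exponents together with (L), or with (2), force finite fibres **if and only if** $r$ is tempered and $\ell$ is integrable. In particular, equicontinuity cannot simply be deleted from the Jäger–Keller theorem.

Theorem A rests on a criterion that involves no rates and no integrability. Call $(\omega,x)\in K$ *stable* if $x$ has an open neighbourhood $O$ such that $d_k\to0$ uniformly over the vertical pairs in $K(\omega)\cap O$. Let $S$ be the set of stable points.

**Theorem C.** *If $\mu(S)>0$ for every $\mu\in\mathcal M(K)$, then (C1)–(C3) hold. For minimal $G$, this condition is also necessary for the conclusion of (C3).*

Related uses of stability appear in the deterministic covering theorems of Sacker and Sell [SaS], and in the proofs by Le Jan [LJ] and Ruelle–Wilkinson [RW] that a measure with negative exponents has atomic conditional measures.

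Conclusion (C2) cannot be improved to give an open dense set $R(\omega)$, or uniform separation in all fibres. Both are asserted in [JK, Remark 3.7], on the basis of [JK, Proposition 3.4]. Section 5.2 gives a counterexample. We use neither statement.

If the system is also Lipschitz in $\xi$, continuity improves. The next result is a random counterpart of regularity results of Stark [St].

**Theorem D (regularity).** *In the $C^1$ case, let $r$ be tempered and $\ell$ integrable. Suppose that $T_\omega$ is $e^{\ell(\omega)}$-Lipschitz on each ball of radius $r(\omega)$ centred in $K(\omega)$, and that $g_\omega^{-1}$ is $e^{\ell(\omega)}$-Lipschitz. Suppose that $\lambda(\mu)<0$ for all $\mu\in\mathcal M(K)$. Let $G$ be minimal or, more generally, let $K(\omega,\cdot)$ be a.s. non-empty-valued and continuous. Put*
$$\Lambda=\sup_{\mu\in\mathcal M(K)}\lambda(\mu),\qquad \gamma=\lim_k\tfrac1k\,\mathbb E\log^+\operatorname{Lip}\big((g^k_\omega)^{-1}\big).$$
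*Then $\Lambda<0$, and $K(\omega,\cdot)$ is a.s. $\alpha$-Hölder for every $\alpha\in(0,1]$ with $\Lambda+\alpha\gamma<0$. In particular, it is Lipschitz when the $g_\omega$ are isometries.*

Finally, for a *random point* (a measurable map) $\zeta:\Omega\to\Xi$ and $A\in\mathcal F$, let
$$\mho_{\zeta,A}(\omega)=\bigcap_{k}\overline{\{g^n_{\theta^{-n}\omega}\zeta(\theta^{-n}\omega):n\ge k,\ \theta^{-n}\omega\in A\}} .$$
We say that *all subsections of $\zeta$ have dense orbit* if $\mho_{\zeta,A}=\Xi$ a.s. whenever $\mathbb P(A)>0$. Problem 4.11 of [JK] asks to show that, under suitable assumptions on the base, a transitive $G$ has such a point.

**Theorem E.** *Let $\mathcal F$ be countably generated modulo null sets. Then $G$ is transitive if and only if there is a random point all of whose subsections have dense orbit. In that case such points are residual for the topology of convergence in probability.*

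## 2. Preliminaries

We may assume that $\mathcal F$ is complete, since random points and random closed subsets of $\Xi$ have versions measurable for the original $\sigma$-algebra. We discard invariant null sets without comment. Since $g_\omega$ is injective, invariance of $K$ gives
$$h^k_{\omega,\xi}K(\omega,\xi)=K(G^k(\omega,\xi)).\tag{3}$$

**Measurability** [CV, Theorems III.22, III.23, III.30]. Let $P$ be a Polish space. A measurable subset of $\Omega\times P$ has a measurable projection to $\Omega$, and it has a measurable selection over that projection. Hence suprema over $P$ of jointly measurable functions are measurable. A closed-valued map $F$ has measurable graph if and only if $\{\omega:F(\omega)\cap O\ne\emptyset\}$ is measurable for all open $O$. These facts cover the suprema and random sets used below.

**Random Krylov–Bogolyubov theorem** ([Cr]; [A, Theorems 1.5.8 and 1.6.13]). Let $F\subset\Omega\times X$ be a forward invariant random compact set with non-empty sections. Let $\nu_n$ be probability measures on $F$ with marginal $\mathbb P$. Then a subsequence of $\frac1n\sum_{i<n}T^i_*\nu_n$ converges to an invariant probability measure on $F$ with marginal $\mathbb P$. Convergence is tested against bounded functions that are measurable in $\omega$ and continuous in $x$. In particular, $F$ carries an invariant measure with marginal $\mathbb P$.

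**Temperedness.** By Birkhoff's theorem, $f(\theta^n\omega)=o(|n|)$ a.s. for integrable $f$. A tempered $r\le1$ is also tempered backwards in time. Indeed, given $\varepsilon>0$, for some $C$ the set
$$A=\{\omega:-\log r(\theta^n\omega)\le C+\varepsilon n\text{ for all }n\ge0\}$$
has positive measure. For a.e. $\omega$ and all large $m$, Birkhoff's theorem gives $m'\in[m,2m]$ with $\theta^{-m'}\omega\in A$. Hence $-\log r(\theta^{-m}\omega)\le C+\varepsilon m$.

**Lemma 1** (cf. [JK, Section 4]). *Let $W\subset\Omega\times\Xi$ be a non-empty forward invariant random open set. If $G$ is transitive, then $W(\omega)$ is a.s. dense. If $G$ is minimal, then $W(\omega)=\Xi$ a.s.*

*Proof.* For the first claim, apply transitivity to the closure of $W$.

For the second, let $F$ be the complement of $W$. The sets $G^{-n}F$ decrease to a forward invariant random closed set disjoint from $W$. By minimality this set is a.s. empty. By compactness, for a.e. $\omega$ some $F(\theta^n\omega)$ is empty. So the forward invariant event $\{W(\omega)=\Xi\}$ has positive probability, and by ergodicity it has probability one. ∎

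The next lemma is known for continuous functions ([Ca], [JK, Lemma 2.6]). We adapt that argument to upper semicontinuous ones. Write $\ell_k=\sum_{i<k}\ell\circ\theta^i$.

**Lemma 2.** *Let $\Psi_k:K\to[-\infty,\infty)$ be measurable, and upper semicontinuous on each $K(\omega)$. Assume that $\Psi_{k+j}\le\Psi_k+\Psi_j\circ T^k$ and that $\Psi_1(\omega,x)\le\ell(\omega)$ with $\ell$ integrable. Put $\Psi_k^*(\omega)=\max_{x\in K(\omega)}\Psi_k(\omega,x)$. Then*
$$\lim_k\frac1k\mathbb E\Psi_k^*=\max_{\mu\in\mathcal M(K)}\ \inf_k\frac1k\int\Psi_k\,d\mu .$$

*Proof.* The limit $L$ on the left exists by subadditivity, and the infimum on the right is at most $L$ for every $\mu$. We may therefore assume $L>-\infty$. Subtracting $\ell_k$, we may also assume $\Psi_k\le0$.

Choose measurable maximisers $x_n(\omega)$ of $\Psi_n(\omega,\cdot)$, and let $\nu_n$ be the law of $(\omega,x_n(\omega))$. Let $\mu\in\mathcal M(K)$ be a subsequential limit of $\mu_n=\frac1n\sum_{i<n}T^i_*\nu_n$.

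Fix $k$ and let $n\ge k$. For each $j\in\{0,\dots,k-1\}$, split $[0,n)$ into an initial block of length $j$, blocks of length $k$, and a final block of length less than $k$. The two end blocks contribute non-positive terms. Summing over $j$ gives
$$k\Psi_n\le\sum_{i=0}^{n-k}\Psi_k\circ T^i .$$
The functions
$$\psi_m(\omega,x)=\max\Big\{-m,\ \sup_{x'\in K(\omega)}\big(\Psi_k(\omega,x')-m\,d(x,x')\big)\Big\}$$
take values in $[-m,0]$, are measurable in $\omega$ and Lipschitz in $x$, and decrease to $\Psi_k$ on $K$. Therefore
$$\frac kn\,\mathbb E\Psi_n^*\le\int\psi_m\,d\mu_n+\frac{km}n .$$
Let $n\to\infty$ along the subsequence, and then let $m\to\infty$. This gives $kL\le\int\Psi_k\,d\mu$ for every $k$. ∎

## 3. Proof of Theorem C

Necessity is immediate. If all fibres are $c(\omega)$-separated, then a set of diameter less than $c(\omega)$ contains no vertical pair, so $S=K$. We prove sufficiency.

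**Step 1: uniform stability.** In the definition of $S$ we may take $O$ from a countable base. Hence $S$ is measurable, and $S(\omega)$ is open in $K(\omega)$.

If $T(\omega,x)$ is stable with neighbourhood $O$, then $(\omega,x)$ is stable with neighbourhood $T_\omega^{-1}O$. So $F=K\setminus S$ is a forward invariant random compact set. By ergodicity, its sections are a.s. empty or a.s. non-empty. In the second case $F$ carries a measure $\mu\in\mathcal M(K)$ with $\mu(S)=0$, contrary to the hypothesis. Thus a.s. every point of $K(\omega)$ is stable.

Cover $K(\omega)$ by finitely many of the corresponding neighbourhoods and take a Lebesgue number. This gives $\delta(\omega)>0$ such that
$$m_k(\omega):=\sup\{d_k:\text{vertical pairs in }K(\omega)\text{ with }d_0<\delta(\omega)\}\longrightarrow0 .\tag{4}$$
Taking the largest admissible value in $\{1,\frac12,\frac13,\dots\}$ makes $\delta$ measurable.

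**Step 2: packing radii.** For $n\ge2$ let
$$s_n(\omega,\xi)=\max_{y_1,\dots,y_n\in K(\omega,\xi)}\ \min_{i<j}d(y_i,y_j),$$
with $s_n=0$ on empty fibres. Then $s_n(\omega,\xi)=0$ if and only if $\#K(\omega,\xi)<n$.

For $t>0$, the set $\{\xi:s_n(\omega,\xi)\ge t\}$ is the projection of a random compact subset of $\Xi\times Y^n$. Hence $s_n$ is jointly measurable, and upper semicontinuous in $\xi$. We have
$$s_n(\omega,\xi)<\delta(\omega)\quad\Longrightarrow\quad s_n(G^k(\omega,\xi))\le m_k(\omega)\ \text{ for all }k.\tag{5}$$
Indeed, by (3) every $n$-tuple in the image fibre lifts to an $n$-tuple in $K(\omega,\xi)$, and two entries of the lift are at distance less than $\delta(\omega)$.

**Step 3: (C1).** Let $\sigma_n(\omega)=\max_\xi s_n(\omega,\xi)$. The projection of $K(\omega)$ to $Y$ is totally bounded, so $\sigma_n(\omega)\to0$ as $n\to\infty$. Fix $n$ such that $A=\{\sigma_n<\delta\}$ has positive measure.

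By (4) and (5), $\sigma_n(\theta^k\omega)\to0$ as $k\to\infty$ for $\omega\in A$. By Poincaré recurrence, $A\cap\{\sigma_n>\varepsilon\}$ is therefore null for every $\varepsilon>0$. So $N(\omega)=\sup_\xi\#K(\omega,\xi)$ is less than $n$ a.e. on $A$. By (3), $N\circ\theta\le N$, so $N$ is a.s. constant. This proves (C1).

**Step 4: cardinality in (C2) and (C3).** If $G$ is minimal, then it is transitive. In that case the projection of $K$ to $\Omega\times\Xi$, being a non-empty invariant random closed set, is a.s. all of $\Xi$. So in both cases we may assume the hypotheses of (C2).

Let $n\ge1$ be the least integer for which the random open set
$$U=\{(\omega,\xi):s_{n+1}(\omega,\xi)<\delta(\omega)\}$$
is non-empty. It exists by Step 3. By the choice of $n$, a.s. every fibre contains $n$ points at mutual distance at least $c(\omega):=\delta(\omega)$.

Fix $\varepsilon>0$. By (4) there is $k_0$ such that
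$$U'=\{(\omega,\xi)\in U:\ m_k(\omega)<\varepsilon\text{ for all }k\ge k_0\}$$
is non-empty. Then $W=\bigcup_{k\ge k_0}G^kU'$ is a non-empty forward invariant random open set, and $s_{n+1}<\varepsilon$ on $W$ by (5).

By Lemma 1, the open set $\{\xi:s_{n+1}(\omega,\xi)<\varepsilon\}$ is a.s. dense, and it equals $\Xi$ if $G$ is minimal. Intersect over $\varepsilon=1,\frac12,\frac13,\dots$. It follows that
$$R(\omega)=\{\xi:s_{n+1}(\omega,\xi)=0\}$$
is a.s. a dense $G_\delta$, and that it equals $\Xi$ if $G$ is minimal.

**Step 5: continuity.** Let $\xi\in R(\omega)$, write $K(\omega,\xi)=\{y_1,\dots,y_n\}$, and let $0<\eta<c(\omega)/2$. Since $K(\omega)$ is compact, $K(\omega,\xi')\subset\bigcup_iB(y_i,\eta)$ for all $\xi'$ near $\xi$.

The fibre $K(\omega,\xi')$ contains $n$ points that are $c(\omega)$-separated, and no two of them lie in the same ball. So it meets every ball, and $d_H(K(\omega,\xi),K(\omega,\xi'))\le\eta$.

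Conversely, let $\xi$ be a continuity point. Since $R(\omega)$ is dense, $K(\omega,\xi)$ is a Hausdorff limit of $n$-point sets. It therefore has at most $n$ points, so $\xi\in R(\omega)$. ∎

## 4. Proof of Theorem A

The converse holds because small sets contain no vertical pairs, so that $\Phi_k\equiv-\infty$. We prove the direct statement.

The random variables
$$r_k=e^{-\ell_k}\min_{0\le i<k}r\circ\theta^i$$
are tempered. By (L) and induction, every vertical pair in $K(\omega)$ with $d_0<r_k(\omega)$ satisfies
$$d_i\le e^{\ell_i(\omega)}d_0\qquad(0\le i\le k).\tag{6}$$
In particular, $\Phi_k\le\ell_k$.

The infimum defining $\Phi_k$ can be taken over a countable base. So $\Phi_k$ is measurable, and upper semicontinuous in $x$. The sequence is subadditive because Lipschitz constants are submultiplicative and $T_\omega$ is continuous. By Lemma 2 and the hypothesis on $\lambda_K$, we can fix $k$ with $\mathbb E\Phi_k^*<0$.

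For $0<\varepsilon\le1$ put
$$f_\varepsilon(\omega)=\max\Big\{-\frac1\varepsilon,\ \log\sup\{d_k/d_0:\text{vertical pairs in }K(\omega),\ d_0<\varepsilon r_k(\omega)\}\Big\}.$$
Then $-1/\varepsilon\le f_\varepsilon\le\ell_k$, and $f_\varepsilon$ decreases as $\varepsilon\downarrow0$.

Its limit is at most $\Phi_k^*$. To see this, let $a>\Phi_k^*(\omega)$, cover $K(\omega)$ by open sets in which all vertical pairs satisfy $d_k\le e^ad_0$, and take a Lebesgue number.

By monotone convergence we can fix $\varepsilon$ with $\mathbb Ef_\varepsilon<0$. Write $f=f_\varepsilon$, $\rho=\varepsilon r_k$ and $\vartheta=\theta^k$. The Birkhoff averages of $f$ under $\vartheta$ converge to a negative limit on a set $\Omega'$ of positive measure. Since $\rho$ is tempered,
$$\Delta(\omega):=\inf_{n\ge0}\ \rho(\vartheta^n\omega)\exp\Big(-\sum_{i<n}f(\vartheta^i\omega)\Big)>0\quad\text{for a.e. }\omega\in\Omega'.\tag{7}$$

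Take a vertical pair in $K(\omega)$ with $d_0<\Delta(\omega)$. Induction on $n$ gives
$$d_{nk}\le d_0\exp\Big(\sum_{i<n}f(\vartheta^i\omega)\Big)<\rho(\vartheta^n\omega).$$
By (6), for $0\le j<k$,
$$d_{nk+j}\le\Delta(\omega)\exp\Big(\ell_k(\vartheta^n\omega)+\sum_{i<n}f(\vartheta^i\omega)\Big).$$
The right side tends to zero, because $\ell_k(\vartheta^n\omega)=o(n)$.

So for a.e. $\omega\in\Omega'$ every point of $K(\omega)$ is stable. Hence $\mu(S)\ge\mathbb P(\Omega')>0$ for all $\mu\in\mathcal M(K)$, and Theorem C applies. ∎

## 5. Sharpness

### 5.1 Proof of Theorem B

The set $Z(\omega)$ will be a decreasing sequence together with its limit. We first construct its gaps. We seek $q\in(0,1)$ and positive random variables $a_1,a_2,\dots$ such that, a.s.:

* **(G1)** $\sum_ja_j(\omega)<\infty$;
* **(G2)** $a_j(\theta\omega)=q\,a_j(\omega)$ for all but finitely many $j$;
* **(G3)** for each $j$, either $a_j(\theta\omega)<e^{\ell(\omega)}a_j(\omega)$ or $a_j(\omega)\ge3r(\omega)$.

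**Case 1: $\mathbb E\ell=\infty$.** We use Loynes' stationary solution of the queueing recursion [Lo]. Let $b_j=\ell\,\mathbf 1_{\{\ell>j\}}$, so that $\mathbb Eb_j=\infty$. By Birkhoff's theorem,
$$w_j(\omega)=\sup_{n\ge0}\sum_{i=1}^n\big(1-b_j(\theta^{-i}\omega)\big)$$
is a.s. finite. It is non-negative and satisfies
$$w_j(\theta\omega)=\max\{0,\ w_j(\omega)+1-b_j(\omega)\}.$$
Put $q=e^{-1}$ and $a_j=2^{-j}e^{-w_j}$. Then (G1) is clear. For $j\ge\ell(\omega)$ we have $w_j(\theta\omega)=w_j(\omega)+1$, which gives (G2). For every $j$ we have $a_j(\theta\omega)\le e^{\ell(\omega)-1}a_j(\omega)$, which gives (G3).

**Case 2: $r$ is not tempered.** The invariant function $\limsup_n-\frac1n\log r(\theta^n\omega)$ is a.s. a constant in $(0,\infty]$. Choose $q\in(0,1)$ with $-\log q$ smaller than this constant. Then
$$\tau_j(\omega)=\min\{n\ge0:\ 2^{-j}q^n\ge3r(\theta^n\omega)\}$$
is a.s. finite. Choose $n_j$ such that $A_j=\{\tau_j\le n_j\}$ has measure at least $1-2^{-j}$. Let
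$$I_j(\omega)=\{n\ge0:\ \theta^{-n}\omega\in A_j,\ \tau_j(\theta^{-n}\omega)\ge n\}\subset\{0,\dots,n_j\}.$$
Put $a_j(\omega)=2^{-j}q^{\max I_j(\omega)}$ if $I_j(\omega)\ne\emptyset$, and $a_j(\omega)=3$ otherwise. We claim that
$$a_j(\omega)<3r(\omega)\quad\Longrightarrow\quad a_j(\theta\omega)=q\,a_j(\omega).\tag{8}$$

Assume the left side. Since $r\le1$, the number $n=\max I_j(\omega)$ exists, and $2^{-j}q^n<3r(\omega)$. Hence $\tau_j(\theta^{-n}\omega)\ne n$, so $n+1\in I_j(\theta\omega)$. On the other hand, if $m\in I_j(\theta\omega)$ and $m\geq1$, then $m-1\in I_j(\omega)$. Thus $\max I_j(\theta\omega)=n+1$, which proves (8).

Since $q<1\le e^\ell$, (8) gives (G3). By the Borel–Cantelli lemma, a.e. $\omega$ lies in $A_j$ for all large $j$. For these $j$ we have $0\in I_j(\omega)$, so $a_j(\omega)\le2^{-j}$. This gives (G1) and, by (8), also (G2).

**The diffeomorphisms.** In either case put
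$$z_j(\omega)=\sum_{i\ge j}a_i(\omega),\qquad Z(\omega)=\{0\}\cup\{z_j(\omega):j\ge1\}.$$
This is an infinite random compact set.

Fix non-negative functions $\beta_0,\beta_1,\ldots\in C_c^\infty(0,1)$ of integral one, with $\beta_0$ supported in $(\frac13,\frac23)$ and $\beta_p\le1+1/p$ for $p\ge1$. Let $\kappa_j=a_j(\theta\omega)/a_j(\omega)$. If $\kappa_j\ge e^{\ell(\omega)}$, put $p_j=0$. Otherwise let $p_j$ be the least $p\ge1$ with
$$0<\kappa_j+(\kappa_j-q)/p<e^{\ell(\omega)}.$$
Define $h_\omega$ by $h_\omega(0)=0$ and
$$h_\omega'(y)=q+\sum_j(\kappa_j-q)\,\beta_{p_j}\Big(\frac{y-z_{j+1}(\omega)}{a_j(\omega)}\Big).$$
By (G2) the sum is finite. So $h_\omega$ is smooth, it depends measurably on $\omega$, and $h'_\omega=q$ outside the open gaps $(z_{j+1},z_j)$.

Consider the $j$th gap.

* If $p_j\ge1$, then $h_\omega'$ lies between $q$ and $\kappa_j+(\kappa_j-q)/p_j$ on this gap, hence in $(0,e^{\ell(\omega)})$.
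* If $p_j=0$, then $h'_\omega\ge q$ on the gap, with equality outside its middle third. By (G3), that middle third is at distance at least $r(\omega)$ from $Z(\omega)$.

Thus $h_\omega$ is a diffeomorphism of $\mathbb R$ satisfying (2). The integral of $h_\omega'$ over the $j$th gap is $a_j(\theta\omega)$. Hence $h_\omega(z_j(\omega))=z_j(\theta\omega)$, and $h_\omega Z(\omega)=Z(\theta\omega)$. ∎

### 5.2 Conclusion (C2) cannot be strengthened

Let $\Omega$ be a point and let $g$ be the left shift on $\Xi=\{0,1\}^{\mathbb Z}$, which is transitive. Let $f_1(y)=y/4$. Let $f_0$ be a smooth diffeomorphism of $\mathbb R$ with $f_0(y)=y/4$ for $y\le\frac12$ and $f_0(y)=1+(y-1)/4$ for $y\ge\frac34$. Put $h_\xi=f_{\xi_0}$, and define
$$p(\xi)=\sup\{i\ge1:\xi_{-i}=1\}\in\{0,1,\dots,\infty\},\qquad K(\xi)=\{0,\,4^{-p(\xi)}\},$$
where $\sup\emptyset=0$ and $4^{-\infty}=0$.

The set $K$ is compact, because $\{p=m\}$ is closed for each finite $m$. We have $p(g\xi)=p(\xi)+1$, except when $p(\xi)=0=\xi_0$, in which case $p(g\xi)=0$. Hence $h_\xi K(\xi)=K(g\xi)$.

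The fibre derivative equals $1/4$ near $K$. So all exponents equal $-\log4$, and the regularity hypotheses of [JK] hold.

The one-point fibres lie over $\{p=\infty\}$ and the two-point fibres lie over $\{p<\infty\}$. Both sets are dense. Therefore the cardinality is constant on no non-empty open set, and the discontinuities are dense. Moreover, the two points of a fibre can be arbitrarily close. This contradicts Proposition 3.4(i),(iii) and Remark 3.7 in the arXiv version of [JK].

## 6. Proof of Theorem D

If $G$ is minimal, the Corollary shows that $K(\omega,\cdot)$ is a.s. non-empty-valued and continuous. We use minimality in no other way.

Lemma 2, applied to $\log\|D_yh^k\|$, shows that the supremum $\Lambda$ is attained. So $\Lambda<0$, and
$$\Lambda=\lim_k\frac1k\,\mathbb E\max_{K(\omega)}\log\|D_yh_\omega^k\|.$$
Fix $k$ such that, with $b(\omega)=\log^+\operatorname{Lip}((g_\omega^k)^{-1})$,
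$$\mathbb E\max_{K(\omega)}\log\|D_yh_\omega^k\|+\alpha\,\mathbb Eb<0.$$
As in (6), $T^k_\omega$ is $e^{\ell_k(\omega)}$-Lipschitz on balls of radius $r_k(\omega)$ centred in $K(\omega)$. For $0<\varepsilon\le 1$ put $\rho=\varepsilon r_k$ and
$$f(\omega)=\max\Big\{-1/\varepsilon,\ \sup_{B_{\rho(\omega)}(K(\omega))}\log\|D_yh^k_\omega\|\Big\}\le\ell_k(\omega).$$
By continuity of the derivative, compactness of $K(\omega)$ and monotone convergence, we can fix $\varepsilon$ with $\mathbb E(f+\alpha b)<0$. For $(\xi,y),(\xi',y')\in K(\omega)$ at distance less than $\rho(\omega)$ we have
$$\|h^k_{\omega,\xi}y-h^k_{\omega,\xi'}y'\|\le e^{f(\omega)}\|y-y'\|+e^{\ell_k(\omega)}d(\xi,\xi').\tag{9}$$

**Choice of $\omega$.** Let $\bar f$ and $\bar b$ be the Birkhoff limits of $f$ and $b$ under $\vartheta=\theta^k$. The set $\Omega'=\{\bar f+\alpha\bar b<0\}$ has positive measure. On it $\bar f<0$, so the function $\Delta$ defined by formula (7) takes values in $(0,1]$ a.e. on $\Omega'$. By uniform continuity, the sets
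$$A_p=\{\omega\in\Omega':\ d_H(K(\omega,\xi),K(\omega,\xi'))\le\Delta(\omega)/2\text{ whenever }d(\xi,\xi')<1/p\}$$
exhaust $\Omega'$ up to a null set.

Fix a typical $\omega\in\Omega'$ and write $\omega_i=\vartheta^{-i}\omega$. For some $p$, the set $\mathcal N=\{n:\omega_n\in A_p\}$ has positive density, so the ratios of its consecutive elements tend to one. Put
$$F_n=\sum_{i=1}^nf(\omega_i)=n\bar f+o(n),\qquad B_n=\sum_{i=1}^nb(\omega_i)=n\bar b+o(n),$$
and fix $0<\eta<-(\bar f/\alpha+\bar b)$.

**The estimate.** Let $u=d(\xi_0,\xi_0')>0$ be small. Let $n$ be the least element of $\mathcal N$ with $e^{F_n}\le u^\alpha$. As $u\to0$ we have $n\to\infty$ and $u^\alpha=e^{n\bar f+o(n)}$.

Let $\xi_i,\xi_i'$ be the preimages of $\xi_0,\xi_0'$ over $\omega_i$. For small $u$,
$$u_i:=d(\xi_i,\xi_i')\le e^{B_i}u\le e^{B_n}u\le e^{-\eta n}<1/p\qquad(0\le i\le n).$$

Given $y_0\in K(\omega,\xi_0)$, choose a preimage $y_n\in K(\omega_n,\xi_n)$. Since $\omega_n\in A_p$, there is $y_n'\in K(\omega_n,\xi_n')$ within $\Delta(\omega_n)/2$ of $y_n$. Let $y_i,y_i'$ be their images over $\omega_i$. We claim that
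$$\|y_i-y_i'\|\le\tfrac12\Delta(\omega_n)e^{F_n-F_i}+\sum_{j=i+1}^ne^{F_{j-1}-F_i+\ell_k(\omega_j)}u_j\qquad(0\le i\le n).\tag{10}$$

By (7), the first term is at most $\rho(\omega_i)/2$. Uniformly in $i\le n$, the sum is at most $e^{-\eta n+o(n)}$, while $\rho(\omega_i)\ge e^{-o(n)}$. So for small $u$, both $u_i$ and the right side of (10) are less than $\rho(\omega_i)$. Hence (10) follows from (9) by downward induction from $i=n$.

Take $i=0$ and use $u_j\le u_j^\alpha\le e^{\alpha B_j}u^\alpha$. This gives
$$\|y_0-y_0'\|\le\Big(1+\sum_{j\ge1}e^{F_{j-1}+\alpha B_j+\ell_k(\omega_j)}\Big)u^\alpha .$$
The series converges because $\bar f+\alpha\bar b<0$. By symmetry and the boundedness of $K(\omega)$, the map $K(\omega,\cdot)$ is $\alpha$-Hölder.

This holds for a.e. $\omega\in\Omega'$. The property passes from $\omega$ to $\theta\omega$, since $T_\omega|_{K(\omega)}$ and $g_\omega^{-1}$ are Lipschitz. By ergodicity it holds a.s. ∎

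## 7. Proof of Theorem E

**Sufficiency** is [JK, Lemma 4.10]; we recall the argument. Let all subsections of $\zeta$ have dense orbit. Let $F$ be a forward invariant random closed set that has interior with positive probability. Since $\mho_{\zeta,\Omega}=\Xi$ a.s., for some $n$ the set
$$A=\{\omega:g^n_\omega\zeta(\omega)\in F(\theta^n\omega)\}$$
has positive measure. Then $\Xi=\mho_{\zeta,A}\subset F$ a.s.

**Necessity.** Let $G$ be transitive. The difficulty is that there are uncountably many sets $A$. We impose countably many quantitative conditions that survive approximation, a device borrowed from essential value conditions for cocycles [ALV].

Let $L^0$ be the space of random points modulo null sets. The metric $\mathbb E\,d(\zeta,\zeta')$ on $L^0$ is complete and induces convergence in probability. Let $\mathcal A$ be a countable family of sets of positive measure that is dense among all such sets, for the distance $\mathbb P(A\triangle B)$. Let $\mathcal V$ be a countable base of non-empty open subsets of $\Xi$.

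A *$k$-matching from $A$ to $B$* is a finite family $(E_n)_{k\le n\le m}$ of pairwise disjoint measurable subsets of $A$ whose images $\theta^nE_n$ are pairwise disjoint subsets of $B$. Its *mass* is $\sum_n\mathbb P(E_n)$.

For $A,B\in\mathcal A$, $V\in\mathcal V$ and $k\ge1$, let $\mathcal O(A,B,V,k)$ be the set of $\zeta\in L^0$ for which there is a $k$-matching from $A$ to $B$ with
$$\sum_n\mathbb P(E_n)>\tfrac12\min\{\mathbb P(A),\mathbb P(B)\},\qquad g^n_\omega\zeta(\omega)\in V\ \text{ for all $n$ and a.e. }\omega\in E_n .$$

*These sets are open.* Suppose $\zeta_i\to\zeta$ in probability, and let $(E_n)$ be such a matching for $\zeta$. Since $V$ is open, the part of $E_n$ on which $g^n_\omega\zeta_i(\omega)\notin V$ has measure tending to zero. Removing these parts preserves the strict mass inequality for large $i$.

*These sets are dense.* Fix $\zeta$ and $\eta>0$. Put
$$U(\omega)=\{\xi:d(\xi,\zeta(\omega))<\eta\},\qquad H_n=\{\omega:g^n_\omega U(\omega)\cap V\ne\emptyset\}.$$
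For $n=k,k+1,\dots$ define successively
$$E_n=H_n\cap\Big(A\setminus\bigcup_{k\le i<n}E_i\Big)\cap\theta^{-n}\Big(B\setminus\bigcup_{k\le i<n}\theta^iE_i\Big).$$
The remainders $A'=A\setminus\bigcup_nE_n$ and $B'=B\setminus\bigcup_n\theta^nE_n$ satisfy $H_n\cap A'\cap\theta^{-n}B'=\emptyset$ for all $n\ge k$. So the forward invariant random open set
$$W=\bigcup_{n\ge k}G^n\big(U\cap(A'\times\Xi)\big)$$
has $W(\omega)\cap V=\emptyset$ for $\omega\in B'$. If $\mathbb P(A')>0$, Lemma 1 forces $\mathbb P(B')=0$. Hence
$$\sum_{n\ge k}\mathbb P(E_n)=\min\{\mathbb P(A),\mathbb P(B)\}.$$

Keep finitely many of the $E_n$, carrying more than half of this mass. On each of them choose measurably $\zeta'(\omega)\in U(\omega)\cap(g^n_\omega)^{-1}V$, and put $\zeta'=\zeta$ elsewhere. Then $\zeta'\in\mathcal O(A,B,V,k)$, and $\zeta'$ is within $\eta$ of $\zeta$.

*Conclusion.* By Baire's theorem, the intersection of all the sets $\mathcal O(A,B,V,k)$ is a dense $G_\delta$. Let $\zeta$ belong to it.

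Suppose that for some $A\in\mathcal F$ of positive measure, $\mho_{\zeta,A}\ne\Xi$ with positive probability. Then there are $V\in\mathcal V$, $k\geq1$, and a set $B$ of positive measure such that
$$g^n_\omega\zeta(\omega)\notin V\quad\text{whenever }n\ge k\text{ and }\omega\in A\cap\theta^{-n}B.\tag{11}$$
Let $a=\min\{\mathbb P(A),\mathbb P(B)\}$, and choose $A_0,B_0\in\mathcal A$ within $a/10$ of $A,B$.

Since $\zeta\in\mathcal O(A_0,B_0,V,k)$, there is a corresponding matching $(E_n)$ of mass greater than $9a/20$. By (11), a.e. $\omega\in E_n$ satisfies $\omega\in A_0\setminus A$ or $\theta^n\omega\in B_0\setminus B$. The two disjointness conditions then bound the mass by
$$\mathbb P(A_0\setminus A)+\mathbb P(B_0\setminus B)\le a/5 .$$
This is a contradiction, so all subsections of $\zeta$ have dense orbit. ∎
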